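\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}

\newcommand{\E}{\mathcal{E}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Ek}{\E\otimes\L^k}
\newcommand{\n}{\nabla}
\newcommand{\TC}{T_{\mathbb{C}}M}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title[The half-kernel of a Dirac operator]
{A weighted Bochner formula and the half-kernel of a Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Braverman's vanishing theorem for the half-kernel of a
Dirac operator twisted by a high power of a line bundle with non-degenerate
curvature. To a harmonic section $s$ we attach a vector field, using the
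exponential of the curvature as a weight. If $s$ has the wrong chirality, the
divergence of this field is at least a positive multiple of $|s|^2$, and so
$s=0$. The proof needs no almost complex structure, no spinor bundle and no
spectral estimate for the metric Laplacian.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Kodaira's vanishing theorem has a counterpart on manifolds which are not
complex. Borthwick and Uribe \cite{BU} proved it for the $\mathrm{spin}^c$ Dirac
operator of an almost K\"ahler manifold, and Braverman
\cite[Theorem~3.2]{Br} found the following general form. Let $\E=\E^+\oplus\E^-$
be a self-adjoint Clifford module over a compact oriented Riemannian manifold
$M$ of dimension $2n$, let $\L$ be a Hermitian line bundle with non-degenerate
curvature $F$, and let $D_k$ be the Dirac operator on $\Ek$. Then \emph{for large
$k$ the kernel of $D_k$ contains no non-zero section of $\E^-\otimes\L^k$ (resp.\
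$\E^+\otimes\L^k$) if the orientation defined by $iF$ agrees with (resp.\ is
opposite to) that of $M$.}

The earlier proofs start from the Lichnerowicz formula, which writes $D_k^2$ as
the sum of the metric Laplacian $\Delta_k$, a curvature term proportional to $k$,
and a bounded term. The curvature term can be as negative as $-k\tau$, where
$\tau$ is the sum of the positive eigenvalues of $F$, and on the relevant half of
$\E$ it is only somewhat better. One therefore has to bound $\Delta_k$ from below
with the sharp leading term $k\tau$, or very nearly so. In \cite{BU,Br} this is
done, following Guillemin and Uribe \cite{GU}, by means of Melin's inequality on a
principal bundle.

The simplest previous proof known to us is that of Ma and Marinescu
\cite[\S2]{MM1}; see also \cite[\S1.2]{MM2}. They choose an almost complex
structure compatible with $F$ and the metric, construct the associated
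$\mathrm{spin}^c$ Dirac operator, and write $\E$ as a twist of the bundle of
$(0,*)$-forms. The Lichnerowicz formula on $(0,0)$-forms, with an arbitrary
auxiliary bundle, gives $\Delta_k\ge k\tau-C$. This bound is then applied with a
new auxiliary bundle and inserted in the Lichnerowicz formula on forms of
positive degree.

In this paper we remove the need for a bound on $\Delta_k$, and with it all of
these constructions. The observation is that \emph{for a harmonic section, the
Bochner formula holds with an arbitrary weight $P$ on the complexified tangent
bundle} (Proposition~\ref{P:bochner}). The computation is a direct one, of the
same size as the usual proof of the case $P=1$. For the weight $P=e^{tB}$, where
$B$ is the Hermitian matrix of $F$ and $t$ is large, \emph{the curvature term is
itself positive on the relevant half of $\E$} (Proposition~\ref{P:curv}). The
theorem then follows by the classical Bochner argument. Apart from linear algebra
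and the basic properties of connections, we use only the divergence theorem.

Two earlier ideas are related to this. Friedrich and Kirchberg \cite[\S1]{FK}
obtained Weitzenb\"ock identities for untwisted spinors in which the gradient
term is weighted by the Ricci tensor; like ours, their computation commutes the
Dirac operator with a covariant derivative. Making the favorable eigenvalues of
the curvature outweigh the others is the device used in the proof of the
Andreotti--Grauert theorem by a change of Hermitian metric; see the account in
\cite[\S1.4]{MM2}, with references to Griffiths and Ohsawa. That device is not
directly available here, since the kernel of $D_k$ depends on the metric. We keep
the metric and put the weight in the formula instead.

\subsection*{Contents}
Section~\ref{S:dirac} fixes the notation and Section~\ref{S:main} states the
theorem. In Section~\ref{S:proof} we deduce it from
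Propositions~\ref{P:bochner} and \ref{P:curv}. These are proved in
Sections~\ref{S:bochner} and \ref{S:curv} respectively.

\section{Clifford modules and Dirac operators}\label{S:dirac}

Our conventions are those of \cite[Ch.~3]{BGV} and \cite{Br}.

\subsection{Clifford modules}
Let $(M,g)$ be a compact oriented Riemannian manifold of dimension $2n$, without
boundary. We identify $T^*M$ with $TM$ and write $e_1,\dots,e_{2n}$ for a local
real orthonormal frame. Tensors and covariant derivatives are extended
complex-linearly to $\TC=TM\otimes\mathbb{C}$, which carries the Hermitian product
$g(v,\bar w)$. Hermitian products $\la\cdot,\cdot\ra$ are pointwise and are linear
in the first argument.

A \emph{self-adjoint Clifford module} is a Hermitian vector bundle $\E$ on which
real tangent vectors $v$ act linearly by skew-adjoint operators $c(v)$ satisfying
\begin{equation}\label{E:cliff}
  c(v)c(w)+c(w)c(v)\ =\ -2g(v,w).
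\end{equation}
The \emph{chirality operator} $\Gamma=i^n c(e_1)\cdots c(e_{2n})$, formed with any
positively oriented orthonormal frame, is a self-adjoint involution. Its
$\pm1$-eigenbundles are denoted by $\E^\pm$.

\subsection{Dirac operators}
Fix a Hermitian connection $\n^\E$ on $\E$ which is a \emph{Clifford connection}:
$[\n^\E_X,c(v)]=c(\n_Xv)$, where $\n_Xv$ is the Levi-Civita derivative. Fix also a
Hermitian line bundle $\L$ with a Hermitian connection $\n^\L$. Let $R$ and $F$ be
the curvatures of $\n^\E$ and $\n^\L$; the 2-form $F$ is purely imaginary. The
product connection $\n$ on $\Ek$ is a Hermitian Clifford connection with curvature
$R+kF$. Writing $\n_j=\n_{e_j}$, we define the \emph{Dirac operator} on smooth
sections of $\Ek$ by
\[
  D_k\ =\ \sum_j c(e_j)\n_j .
\]
Its restrictions to sections of $\E^\pm\otimes\L^k$ are denoted by $D_k^\pm$.

\section{The vanishing theorem}\label{S:main}

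If $F$ is non-degenerate at every point, the volume form $(iF)^n$ defines an
orientation of $M$. On a connected manifold it either agrees with the given
orientation or is opposite to it.

\begin{Thm}[\textbf{Braverman}]\label{T:main}
Let $M,\E,\n^\E,\L,\n^\L$ be as in Section~\ref{S:dirac}, and suppose that $F$ is
non-degenerate at every point of $M$. If $iF$ defines the given orientation of
$M$, then
\[
  \Ker D_k^-\ =\ 0\qquad\text{for}\quad k\gg0 .
\]
If it defines the opposite orientation, then $\Ker D_k^+=0$ for $k\gg0$.
\end{Thm}

\subsection{The scheme of the proof}
To every $s\in\Ker D_k^-$ we attach a complex vector field $Z$ and show that, in
the first case of the theorem,
\[
  \operatorname{Re}\Div Z\ \ge\ (km-C)\,|s|^2
\]
at every point, with $m>0$ and $C$ independent of $k$ and $s$. The left-hand side
has integral zero, so $s=0$ once $km>C$.

\begin{Rem}
The proof gives an explicit, though crude, threshold \eqref{E:threshold} for $k$,
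of the kind asked for in \cite[Remark~3.4]{Br}. The argument of \cite{MM1} can
also be made effective, and it yields in addition a spectral gap for $D_k^2$ with
the sharp leading coefficient. We do not address that refinement here.
\end{Rem}

\section{Proof of the vanishing theorem}\label{S:proof}

\subsection{The operator $B$}
Define an endomorphism $B$ of $\TC$ by
\[
  Bv\ =\ \sum_l F(e_l,v)\,e_l .
\]
Its matrix is imaginary and antisymmetric, so $B$ is Hermitian. If $F$ is
non-degenerate, compactness gives a number $m>0$ such that $|\lambda|\ge m$ for
every eigenvalue $\lambda$ of $B$ at every point of $M$.

We will use the following fact. If $\beta$ is a sesquilinear form on a fiber of
$\TC$, then its trace $\sum_j\beta(e_j,e_j)$ may be computed in any unitary basis
of this fiber, in particular in a unitary basis of eigenvectors of $B$.

\begin{Prop}[\textbf{Weighted Bochner formula}]\label{P:bochner}
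Let $P$ be a smooth endomorphism of $\TC$. There are constants $a,b\ge0$ with the
following property. For any $k$ and any $s\in\Ker D_k$, the complex vector field
\[
  Z\ =\ \sum_{j,l}\big\la c(e_l)\n_js,\ c(Pe_j)s\big\ra\,e_l
\]
satisfies
\begin{equation}\label{E:bochner}
  \Div Z\ =\ 2\sum_j\la\n_js,\n_{Pe_j}s\ra
  \ +\ k\sum_j\big\la c(Be_j)s,\,c(Pe_j)s\big\ra\ +\ r,
\end{equation}
where $|r|\le a|s|^2+b|s|\,|\n s|$ pointwise.
\end{Prop}

The field $Z$ is a contraction of tensors, so it is globally defined. The
proposition is proved in Section~\ref{S:bochner}.

\begin{Prop}\label{P:curv}
Suppose that $F$ is non-degenerate and that $iF$ defines the given orientation of
$M$. Let $t=2n/m$ and $P=e^{tB}$. Then
\[
  \sum_j\big\la c(Be_j)\xi,\,c(Pe_j)\xi\big\ra\ \ge\ m\,|\xi|^2
  \qquad\text{for all}\quad \xi\in\E^-\otimes\L^k .
\]
\end{Prop}

This is a statement of linear algebra. It is proved in Section~\ref{S:curv}.

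\subsection{Proof of Theorem~\ref{T:main}}
Reversing the orientation of $M$ interchanges $\E^+$ and $\E^-$ and does not affect
$D_k$. So it is enough to treat the first case.

Take $P=e^{tB}$ as in Proposition~\ref{P:curv}. It is smooth, Hermitian and positive
definite; let $p>0$ be a lower bound for its eigenvalues on $M$. Let $k>0$ and
$s\in\Ker D_k^-$. Computing the first sum in \eqref{E:bochner} in a unitary basis of
eigenvectors of $P$, we see that it is at least $p|\n s|^2$. By
Proposition~\ref{P:curv}, the second sum is at least $m|s|^2$. Hence
\[
  \operatorname{Re}\Div Z\ \ge\ 2p|\n s|^2-b|s|\,|\n s|+(km-a)|s|^2
  \ \ge\ \Big(km-a-\frac{b^2}{8p}\Big)|s|^2 .
\]
Since $\Div Z$ has integral zero over $M$, it follows that $s=0$ whenever
\begin{equation}\label{E:threshold}
  k\ >\ \frac1m\Big(a+\frac{b^2}{8p}\Big).
\end{equation}
\hfill$\square$

\section{The weighted Bochner formula. Proof of Proposition~\ref{P:bochner}}
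\label{S:bochner}

Fix $x\in M$ and choose the frame so that $\n e_j=0$ at $x$ for all $j$. Then also
$[e_l,e_j]=0$ at $x$. All the formulas below are evaluated at $x$. The connection is
Hermitian and $c(e_l)$ is skew-adjoint, so the product rule gives
\begin{equation}\label{E:div}
  \Div Z\ =\ \sum_j\big\la D_k\n_js,\ c(Pe_j)s\big\ra
  \ -\ \sum_j\big\la\n_js,\ D_k\big(c(Pe_j)s\big)\big\ra .
\end{equation}
In each sum we move $D_k$ to the right until it reaches $s$, and use $D_ks=0$. From
$[\n_l,\n_j]=R(e_l,e_j)+kF(e_l,e_j)$ and $\sum_lc(e_l)\n_j\n_ls=\n_jD_ks=0$ we get
\begin{equation}\label{E:comm1}
  D_k\n_js\ =\ k\,c(Be_j)s\ +\ \sum_lc(e_l)R(e_l,e_j)s .
\end{equation}
By \eqref{E:cliff}, $\sum_lc(e_l)c(v)\n_ls=-c(v)D_ks-2\n_vs=-2\n_vs$ for every
complex vector $v$. Therefore
\begin{equation}\label{E:comm2}
  D_k\big(c(Pe_j)s\big)\ =\ -2\n_{Pe_j}s\ +\ \sum_lc(e_l)\,c\big((\n_lP)e_j\big)s .
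\end{equation}
Substituting \eqref{E:comm1} and \eqref{E:comm2} in \eqref{E:div}, we obtain
\eqref{E:bochner} with $r=\la Us,s\ra-\la\n s,Vs\ra$, where
\[
  U=\sum_{j,l}c(Pe_j)^*c(e_l)R(e_l,e_j),\qquad
  V=\sum_{j,l}e_j\otimes c(e_l)\,c\big((\n_lP)e_j\big).
\]
These are smooth bundle maps $\E\to\E$ and $\E\to T^*M\otimes\E$, acting as the
identity on the factor $\L^k$. Take for $a$ and $b$ the maxima of their operator
norms over $M$. \hfill$\square$

\section{Estimate of the curvature term. Proof of Proposition~\ref{P:curv}}
\label{S:curv}

We diagonalize the curvature term as is done for $P=1$ in \cite[\S7]{Br}, but work
directly in a fiber of $\Ek$.

Fix $x\in M$. By the normal form of a real skew-symmetric form, $T_xM$ has an
orthonormal basis $v_1,w_1,\dots,v_n,w_n$ in which
\[
  iF\ =\ \sum_{j=1}^n\mu_j\,v_j\wedge w_j,\qquad \mu_j>0 .
\]
This basis is positively oriented, by the assumption on $iF$. We have
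$Bv_j=i\mu_jw_j$ and $Bw_j=-i\mu_jv_j$. Thus the vectors
$u_j^\pm=(v_j\pm iw_j)/\sqrt2$ form a unitary basis with
$Bu_j^\pm=\pm\mu_ju_j^\pm$. In particular, $\mu_j\ge m$.

By \eqref{E:cliff}, the operators $\gamma_j=i\,c(v_j)c(w_j)$ are commuting
self-adjoint involutions, and $\gamma_1\cdots\gamma_n=\Gamma$. Since $c(v_j)$ is
unitary and $c(v_j)c(u_j^\pm)=-(1\mp\gamma_j)/\sqrt2$, we have
\[
  |c(u_j^\pm)\xi|^2\ =\ \tfrac12\,|(1\mp\gamma_j)\xi|^2
  \ =\ \big\la(1\mp\gamma_j)\xi,\xi\big\ra .
\]
Computed in the basis $u_j^\pm$, the sum in Proposition~\ref{P:curv} is therefore
equal to $\la A\xi,\xi\ra$, where
\[
  A\ =\ \sum_{j=1}^n\Big(\mu_je^{t\mu_j}(1-\gamma_j)
        \ -\ \mu_je^{-t\mu_j}(1+\gamma_j)\Big).
\]
On a joint eigenspace of $\gamma_1,\dots,\gamma_n$, the $j$-th summand is the scalar
\[
  2\mu_je^{t\mu_j}\ge2m\quad\text{if }\gamma_j=-1,\qquad\quad
  -2\mu_je^{-t\mu_j}\ge-2/t\quad\text{if }\gamma_j=1 .
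\]
The fiber of $\E^-\otimes\L^k$ is the orthogonal sum of the joint eigenspaces on
which $\gamma_1\cdots\gamma_n=-1$. On each of them at least one $\gamma_j$ equals
$-1$, and so $A\ge2m-2n/t=m$. \hfill$\square$

\end{document}
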